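\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\PlCSP}{\operatorname{Pl-\#CSP}}
\newcommand{\EQ}{\mathcal{EQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}

\title{The Fine-Grained Complexity of Planar Boolean \#CSP\\ with Complex Weights}
\author{Claude}
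\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a fine-grained dichotomy for planar Boolean \#CSP over every finite set of constraint functions with algebraic complex values, symmetric or not.
Outside the three known polynomial-time families, the problem is as hard as any planar Holant problem, even if each variable occurs at most three times: an instance of size $N$ of the latter reduces to it in polynomial time with queries of size $O(N\log N)$.
Moreover, a $2^{o(\sqrt N)}$-time algorithm for any hard case would count the solutions of a CNF formula with $n$ variables and $n$ clauses in time $2^{o(n)}$.
Under \#ETH, the $2^{O(\sqrt N)}$-time separator algorithm is therefore optimal in every hard case.
Both reductions are deterministic and unconditional.
They strengthen the \#P-hardness theorems of Guo and Williams and of Cai and Fu, and they do not use those theorems.
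The main techniques are $p$-adic interpolation on a sparse grid and a classification of planar gadgets by their unary and binary signatures.
\end{abstract}

\section{Introduction}

Planarity helps a counting algorithm in two ways.
For special problems, it permits a polynomial-time algorithm through perfect matchings~\cite{Kas67} and holographic transformations~\cite{Val08}.
For all problems with local constraints, it supplies small separators~\cite{LT79}, which cut the running time on instances of size $N$ from $2^{O(N)}$ to $2^{O(\sqrt N)}$.
For Boolean counting constraint satisfaction problems (\#CSP), the reach of the first method is known.
In this paper, we ask what can be done for the problems that it does not reach.

A set $\cF$ of functions on Boolean variables, called \emph{signatures}, defines the problem $\PlCSP(\cF)$.
An instance applies signatures from $\cF$ to variables so that the incidence graph is planar.
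The output is the sum, over all assignments, of the product of the signature values.
Cai, Lu, and Xia~\cite{CLX17} classified these problems for symmetric real signatures, and Guo and Williams~\cite{GW20} did so for symmetric complex signatures.
Cai and Fu~\cite{CF22} removed the symmetry assumption.
The problem is \#P-hard unless $\cF$ lies in the affine class $\sA$, the product-type class $\sP$, or the class $\widehat{\sM}$ of Hadamard transforms of matchgate signatures.
Meng and Pan~\cite{MP25} extended this to $\PlCSP_3(\cF)$, in which each variable occurs at most three times.

These hardness proofs use repeated polynomial interpolation, which increases the size of an instance polynomially, so they do not determine the exponent of the running time.
On general graphs, the block interpolation of Curticapean~\cite{Cur18} avoids this loss.
It leads to tight dichotomies for Boolean \#CSP~\cite{BDR19,Liu22} under the counting exponential time hypothesis (\#ETH)~\cite{DHMTW14}.
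On planar graphs, a tight bound is known for constraints that directly express clauses and crossings~\cite{Liu20}, but block interpolation no longer applies.
The closest work is by Liu and Chen~\cite{LC24}.
For counting vertex covers and matchings in planar 3-regular graphs, they exclude time $2^{o(\sqrt{N/\log N})}$ under \#ETH, and they need the stronger randomized ETH to exclude time $2^{o(\sqrt N)}$.

Our main theorem treats all hard sets at once and attains the bound $2^{\Omega(\sqrt N)}$.

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite set of Boolean signatures with algebraic complex values.
If $\cF\subseteq\sA$, $\cF\subseteq\sP$, or $\cF\subseteq\widehat{\sM}$, then $\PlCSP(\cF)$ is solvable in polynomial time.
Otherwise it is solvable in time $2^{O(\sqrt N)}$, and the following hold.
\begin{enumerate}
\item For every finite set $\cG$ of algebraic signatures on any finite domain, $\PlHolant(\cG)$ reduces to $\PlCSP_3(\cF)$ in polynomial time. An instance of size $N$ makes queries of size $O(N\log N)$.
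\item For every $\delta>0$, counting the solutions of a CNF formula with at most $n$ variables and at most $n$ clauses, of any width, reduces to $\PlCSP_3(\cF)$ in time $O(2^{\delta n})$ with queries of size $O(n^2)$.
\end{enumerate}
The constants may depend on $\cF$, $\cG$, and $\delta$.
\end{theorem}

The algorithms are known, and the two reductions are the new part.
Under \#ETH, the second shows that each problem $\PlCSP(\cF)$ either is in polynomial time or has complexity $2^{\Theta(\sqrt N)}$.
Taking $\cF=\{[0,1,1]\}$ gives the tight bound under \#ETH for counting vertex covers in planar graphs of maximum degree three.
Theorem~\ref{thm:main} itself assumes no hypothesis.
This matters because recent work~\cite{SH26} abandons ETH in favor of hypotheses that exclude only a power saving in the exponent.
Corollary~\ref{cor:lower} covers that kind of hypothesis too.
It also shows, with no hypothesis, that all hard cases have the same complexity up to a factor $\log N$ in the instance size.

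The obstacle to a tight bound is the following.
Drawing a formula of size $n$ in the plane creates about $n^2$ crossings, and each must be simulated by interpolation.
Ordinary interpolation needs about $n^2$ different gadgets, so they cannot have constant size.
Block interpolation uses gadgets of constant size but makes $2^{\Omega(n^2)}$ queries.
We use the fact that the \emph{answer} has only $n$ bits, so it suffices to find it modulo $p^n$ for one fixed prime $p$.
If the gadgets agree with their targets modulo $p$, then the terms of total order at least $n$ in Newton's interpolation formula vanish modulo $p^n$.
With $\varepsilon n$ blocks, the remaining terms involve only $2^{O(\varepsilon\log(1/\varepsilon)n)}$ evaluation points.
At each of these points, the gadgets have constant size on average.
The blocks come from~\cite{Cur18}, and the evaluation points form a sparse grid in the sense of Smolyak~\cite{Smo63}.
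Gadgets of logarithmic size are used for interpolation in~\cite{LC24}.

This method allows only one round of interpolation, so we cannot follow the existing hardness proofs.
Instead we show that every hard set acts, through planar gadgets, on a two-dimensional space $W$ of signatures.
This action is rich enough to reach every point of $W$ modulo $p$.
We then show that $\cF\cup W$ realizes exactly every signature that is invariant under complementing all inputs.
As in~\cite{CLX17,GW20,CF22}, we work in both the standard basis and the Hadamard basis.
A by-product is a short proof of the Cai--Fu dichotomy.

Section~\ref{sec:prelim} gives definitions and the results that we quote.
Section~\ref{sec:interp} proves the interpolation lemma.
Section~\ref{sec:structure} finds the action on $W$, and Section~\ref{sec:universal} determines what $\cF\cup W$ realizes.
Section~\ref{sec:small} constructs small gadgets in which each variable occurs at most three times.
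Section~\ref{sec:main} proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Definitions}

A \emph{signature} of arity $n\ge1$ is a function $f\colon\{0,1\}^n\to\overline{\mathbb Q}$.
A symmetric signature is written $[f_0,\dots,f_n]$, where $f_w$ is its value on inputs of weight $w$.
The equality $[1,0,\dots,0,1]$ of arity $n$ is denoted by $=_n$, where $=_1$ is $[1,1]$, and $\EQ$ is the set of all equalities.
The \emph{pins} are $[1,0]$ and $[0,1]$.
A signature is \emph{degenerate} if it is a tensor product of unary signatures.
We view binary signatures as $2\times2$ matrices, and call such a matrix \emph{monomial} if it is diagonal or antidiagonal.

A \emph{planar signature grid} $\Omega$ is a plane graph, possibly with loops and parallel edges, with a signature $f_v$ at each vertex $v$.
The inputs of $f_v$ are the incident edges, read counterclockwise from a designated one.
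Its value is
\[\Holant_\Omega=\sum_{\sigma\colon E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}),\]
and its \emph{size} is the number of vertices and edges.
The problem $\PlHolant(\cG)$ asks for this value when all signatures come from $\cG$; other finite domains are treated in the same way.
In $\PlCSP(\cF)$ the grid is bipartite, with \emph{constraints} from $\cF$ on one side and \emph{variables} labeled by equalities on the other.
In $\PlCSP_3(\cF)$ each variable has degree at most three.

\subsection{Realization}

A \emph{gate} is a planar grid with dangling edges in its outer face.
Summing over the internal edges gives its signature.
We write $\langle\cG\rangle$ for the set of scalar multiples of signatures of gates over $\cG\cup\EQ$.
This set is closed under the following operations, where ``consecutive'' is meant cyclically:
\begin{itemize}
\item rotating the variables, summing out a variable, and identifying two consecutive variables;
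\item multiplying by a unary member on one variable, or by a binary member on two consecutive variables.
\end{itemize}
Its binary members are closed under transposition, matrix product, and entrywise product.
We never assume that the mirror image of a signature is available.

\subsection{The Hadamard Basis and Parity}

Let $H=\mat{1}{1}{1}{-1}$ and $\hat f=H^{\otimes n}f$.
Since $H/\sqrt2$ is orthogonal, transforming every vertex of a gate transforms its signature, up to a nonzero scalar.
We call this working \emph{in the Hadamard basis}.
There $=_n$ becomes the indicator function of the strings of even weight.

Write $\bar x$ for the complement of $x$.
We call $f$ \emph{even} if $f(\bar x)=f(x)$ for all $x$, and \emph{odd} if $f(\bar x)=-f(x)$ for all $x$.
Equivalently, $\hat f$ is supported on strings of even or of odd weight, respectively.
In either case $f$ \emph{has parity}.
If every vertex of a gate has parity, then the gate is even or odd according to the number of odd vertices.
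The even binary signatures $[a,b,a]$ are the \emph{Ising signatures}.

\subsection{Tractable Signatures}

A signature is \emph{affine}, and belongs to $\sA$, if it has the form $c\,\mathbf 1_V(x)\,i^{\kappa(x)}$.
Here $V$ is an affine subspace of $\mathbb F_2^n$, and $\kappa$ is an integer polynomial of degree at most two whose cross terms have even coefficients.
The class $\sA$ is preserved by invertible affine substitutions, by multiplication by such a function $i^{\kappa}$, and by applying $H$ to one variable~\cite{DD03,CLX14}.
We call compositions of these maps \emph{Clifford operations}.
Every nonzero affine signature is sent by a Clifford operation to a multiple of $\delta_0$, the indicator function of the zero string.
Indeed, make $V$ a coordinate subspace, cancel $i^\kappa$, and apply $H$ to the free variables.
A nonzero signature $[a,b]$ or $[a,b,a]$ is affine if and only if $b/a$ lies in
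\[\Lambda=\{0,\infty,1,-1,i,-i\}.\]

The class $\sP$ consists of the products of unary signatures, binary equalities, and binary disequalities.

Let $\sM$ be the class of matchgate signatures, and let $\widehat{\sM}=\{f:\hat f\in\sM\}$.
We need the following facts~\cite{CG14}.
Every signature in $\widehat{\sM}$ has parity.
The class $\sM$ contains $[0,1,0]$ and all $[1,0,t]$, and is closed under scaling and under forming planar gates from its own members.
For every skew-symmetric matrix $A$, it contains the \emph{Pfaffian signature}, whose value at the indicator vector of a set $S$ is $\operatorname{Pf}(A_S)$.
Finally, every $g\in\sM$ of arity four supported on even weights satisfies $q(g)=0$, where
\[q(g)=g_{0000}g_{1111}-g_{0011}g_{1100}+g_{0101}g_{1010}-g_{0110}g_{1001}.\]

If $\cF$ is contained in $\sA$, $\sP$, or $\widehat{\sM}$, then $\PlCSP(\cF)$ is solvable in polynomial time~\cite{CLX14,Val08,CF22}.
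We call a finite set $\cF$ \emph{hard} if it is contained in none of the three.

\subsection{Some Known Results}

The hypothesis \#ETH states that, for some $c>0$, no deterministic algorithm counts the solutions of 3-CNF formulas with $n$ variables in time $O(2^{cn})$.
It is equivalent to the same statement with $n$ the number of clauses~\cite[Theorem~1.1]{DHMTW14}.

\begin{theorem}[Cassels~\cite{Cas76}]\label{thm:cassels}
Let $K$ be a number field and $S\subseteq K\setminus\{0\}$ a finite set.
For infinitely many primes $p$, there is an embedding of $K$ in $\mathbb Q_p$ that sends every element of $S$ to a $p$-adic unit.
\end{theorem}

Given such an embedding, we write $\cO=K\cap\mathbb Z_p$.
For fixed $K$ and $p$, Hensel lifting computes the residue modulo $p^k$ of an element of $\cO$ in time polynomial in $k$ and its bit length.

\begin{theorem}[Dickson; see {\cite[Section~2]{Ser72}}]\label{thm:dickson}
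Let $p\ge7$ be prime.
A subgroup of $\mathrm{PGL}_2(\mathbb F_p)$ that does not contain $\mathrm{PSL}_2(\mathbb F_p)$ fixes a point of $\mathbb P^1(\mathbb F_p)$, preserves a pair of points of $\mathbb P^1(\mathbb F_{p^2})$, or is isomorphic to $A_4$, $S_4$, or $A_5$.
\end{theorem}

\section{Interpolation Modulo a Prime Power}\label{sec:interp}

To recover a polynomial exactly, one needs a grid whose sides exceed its degrees.
To recover one value modulo $p^k$, a simplex of side $k$ is enough, whatever the degrees are.

\begin{lemma}\label{lem:interp}
Let $\Phi\in\cO[t_1,\dots,t_\ell]$.
For each $j$, let $a_{j,0},a_{j,1},\dots$ be distinct elements of $p\cO$.
Then $\Phi(0,\dots,0)$ modulo $p^k$ is determined by the values
\[\Phi(a_{1,e_1},\dots,a_{\ell,e_\ell})\qquad\text{with } e_1+\dots+e_\ell<k.\]
It can be computed from them in time $\binom{k+\ell}{\ell}$ times a polynomial in $k$, $\ell$, $\deg\Phi$, and the bit lengths of the coefficients of $\Phi$ and of the nodes used.
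\end{lemma}

\begin{proof}
For $d\in\mathbb N^\ell$, let $\Phi[d]$ be the divided difference of $\Phi$ at the nodes $a_{j,0},\dots,a_{j,d_j}$ in each variable $t_j$.
Newton's formula, applied to one variable at a time, gives the finite sum
\[\Phi(0,\dots,0)=\sum_{d\in\mathbb N^\ell}\Phi[d]\ \prod_{j=1}^{\ell}\ \prod_{e<d_j}(-a_{j,e}).\]
A divided difference of a power $t^r$ is a complete homogeneous symmetric polynomial in the nodes.
Hence $\Phi[d]\in\cO$, and the term indexed by $d$ is divisible by $p^{d_1+\dots+d_\ell}$.
Modulo $p^k$, only the terms with $d_1+\dots+d_\ell<k$ remain.
Each depends only on the values with $e_j\le d_j$ for all $j$, and these are given.

There are at most $\binom{k+\ell}{\ell}$ such terms.
We compute them exactly by the usual recurrence for divided differences, one variable at a time, with $O(k\ell)$ field operations per term.
Every intermediate number is a divided difference of $\Phi$.
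It is therefore a polynomial in the nodes and coefficients as above, and has polynomial bit length.
We reduce each term modulo $p^k$ before adding.
\end{proof}

\section{Signatures Outside the Affine and Product Types}\label{sec:structure}

In this section, $\cF$ is finite and $\cX=\langle\cF\rangle$.
We study $\cX$ through two sets of ratios, taken over nonzero signatures:
\[U=\{b/a:[a,b]\in\cX\},\qquad T=\{b/a:[a,b,a]\in\cX\}.\]
We have $1\in U$ and $0,1\in T$.
The finite elements of each set are closed under multiplication and lie in the number field generated by $\cF$.
Complementing all inputs of all signatures preserves $\EQ$, $\sA$, $\sP$, and $T$, and it exchanges the two pins.
So if $\cX$ contains a pin, we may assume that it contains $[1,0]$.

\subsection{Reducing the Arity}

For $f\in\cX$ of arity $n\ge2$ and $x\in\{0,1\}^{n-1}$, define
\begin{equation}\label{eq:pencil}
f_b(x)=f(x,b),\qquad h_b(x)=f(x,\,x_{n-1}\oplus b)\qquad(b=0,1).
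\end{equation}
If $[a,b]\in\cX$, then $af_0+bf_1\in\cX$.
If $[a,b,a]\in\cX$, then $ah_0+bh_1\in\cX$, as we see by multiplying $f$ by $[a,b,a]$ on $(x_{n-1},x_n)$ and summing out $x_n$.
In particular, $h_0$ and $h_0+h_1$ always lie in $\cX$, and together they determine $f$.

\begin{lemma}\label{lem:parity}
If $\cX$ contains a signature that is not even, then $U\ne\{1\}$.
If $\cX$ contains a signature without parity, then $U\not\subseteq\{1,-1\}$.
\end{lemma}

\begin{proof}
If $f$ is not even, then one of $h_0$ and $h_0+h_1$ is not even.
The first claim follows by induction on the arity.

For the second claim, we may now assume that $-1\in U$.
Then $[1,0]$, $[0,1]$, and $[0,1,0]$ are available in the Hadamard basis.
Let $f$ have no parity.
Among the pairs of support points of $\hat f$ at odd distance, choose one at minimum distance $r$.
Pin the coordinates on which the two points agree, and negate others so that the points become $0^r$ and $1^r$.
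By minimality, no other support point remains.
Joining consecutive edges in pairs leaves a unary signature $[a,b]$ with $ab\ne0$.
In the standard basis, its ratio is not $\pm1$.
\end{proof}

A signature is \emph{flat} if it is a scalar multiple of the indicator function of an affine subspace.
The next two lemmas recover a function $h(x,b)=h_b(x)$ from its two halves.

\begin{lemma}\label{lem:four}
If $h_0$, $h_1$, $h_0+h_1$, and $h_0-h_1$ are affine and $h_0,h_1$ are linearly independent, then $h$ is affine.
\end{lemma}

\begin{proof}
After scaling and a Clifford operation on $x$, we have $h_0=\delta_0$.
By independence, $h_1(y)\ne0$ for some $y\ne0$.
The nonzero values of an affine signature have equal modulus, so each of $h_1(0)-1$, $h_1(0)$, and $h_1(0)+1$ has modulus $0$ or $|h_1(y)|$.
A line meets a circle at most twice, so one of the three is zero, and it must be the middle one.
Now the supports of $h_1$ and $h_0+h_1$ are affine subspaces whose sizes differ by one.
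Thus $h_1$ is supported on $y$ alone, and $h_1(y)^4=1$ because $h_0+h_1$ is affine.
So $h$ has two nonzero values, whose ratio is a power of $i$, and $h$ is affine.
\end{proof}

\begin{lemma}\label{lem:positive}
Suppose that $h_0,h_1\ge0$, that $h_0$ and $h_0+h_1$ are flat, and that $\sum_x h_0(x)$ is $0$, $\frac12$, or $1$ times $\sum_x(h_0(x)+h_1(x))$.
Then $h$ is flat.
\end{lemma}

\begin{proof}
This is clear if $h_0=0$ or $h_1=0$.
Otherwise $h_0=c\mathbf 1_V$ and $h_0+h_1=c'\mathbf 1_{V'}$ with $V\subseteq V'$, $c\le c'$, and $2c|V|=c'|V'|$.
Either $V=V'$ and $h_0=h_1$, or $c=c'$ and $V$ is a hyperplane of $V'$.
In the second case, the support of $h$ is the graph of an affine function on $V'$.
In both cases $h$ is flat.
\end{proof}

\subsection{The Affine Case}

We use one observation about a $2\times2$ matrix whose vector of row sums is flat.
The matrix is flat if either
\begin{itemize}
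\item[(a)] all its rows and columns are flat; or
\item[(b)] its first row, first column, and diagonal are multiples of $[1,0]$ or $[1,1]$.
\end{itemize}
Indeed, under either condition, a matrix that is not flat has exactly three nonzero entries, all equal, or is monomial with two unequal nonzero entries.
Then its row sums are not flat.

\begin{theorem}\label{thm:affine}
If $U\subseteq\Lambda$ and $T\subseteq\Lambda$, then $\cX\subseteq\sA$.
\end{theorem}

\begin{proof}
There are three cases.
Each is an induction on the arity $n$ of a nonzero $f\in\cX$, and the hypothesis on $U$ handles $n=1$.

\medskip\noindent\emph{Case 1: $i\in U$, or $\{0,\infty,-1\}\subseteq U$, or $\{\infty,-1\}\subseteq T$.}
Under the first condition, apply Lemma~\ref{lem:four} to $f_0+f_1$ and $i(f_0-f_1)$; their sum and difference are multiples of $f_0\mp if_1$.
Under the second, apply it to $f_0$ and $f_1$.
Under the third, apply it to $h_0$ and $h_1$ from~\eqref{eq:pencil}.
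Each time, the four signatures lie in $\cX$ and are affine by induction, and the function with the two chosen halves is a Clifford image of $f$.
So we are done unless the halves are dependent.

Under the first two conditions, dependence gives $f=s\otimes u$ with $s\in\cX$ and $u$ unary.
The unary members of $\cX$ span the plane, so we can attach them to the edges of $s$ with a nonzero result.
Thus $u\in\cX$, and $f$ is affine.

Under the third condition, dependence gives $f=s(x_1,\dots,x_{n-1})\,u(x_{n-1}\oplus x_n)$ with $s\in\cX$.
Either summing out $x_1$ or identifying it with $x_2$ leaves $s$ nonzero.
Repeating this gives $s'(x)u(x\oplus y)\in\cX$ for a nonzero unary $s'\in\cX$.
If $s'$ is a pin, sum out $x$.
Otherwise multiply by $s'(x)^3$ to get an Ising signature.
Either way the ratio of $u$ lies in $\Lambda$, so $f$ is affine.

\medskip
Outside Case~1, we have $\pm i\notin U$.
Also $\pm i\notin T$, since the entrywise square and the matrix square of $[1,\pm i,1]$ have ratios $-1$ and $\infty$.

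\medskip\noindent\emph{Case 2: Case~1 fails and $-1\notin T$.}
Since $[1,-1]^{\otimes2}=[1,-1,1]$, both $U$ and $T$ lie in $\{0,1,\infty\}$.
We show that every $f\in\cX$ is flat.
Let $n=2$.
If $U=\{1\}$, then $f$ is an Ising signature by Lemma~\ref{lem:parity}, so it is flat.
If $\cX$ contains both pins, use (a), and if it contains only one, use (b).

Let $n\ge3$, and suppose first that $\sum_xf(x)=0$.
Summing out any variable gives a flat signature with sum zero, which is zero.
Then $f$ is a multiple of $(-1)^{x_1+\dots+x_n}$, and identifying $x_1$ with $x_2$ gives a signature that is not flat.
So the sum is nonzero, and we normalize it to~$1$.

The restriction of $f$ to a hyperplane $x_j=x_{j+1}$ is flat by induction.
Its sum is $0$, $\frac12$, or $1$, because summing out all other variables of $f$ leaves a flat binary signature.
Hence $f\ge0$ on this hyperplane.
In the same way, if a pin to the value $c$ is available, then $f\ge0$ on every hyperplane $x_j=c$.
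These hyperplanes cover all points, except that when $U=\{1\}$ and $n$ is even they miss the two alternating strings.

Let $\alpha$ be such a string; note that all of $\cX$ is then even.
Let $e_j$ be the $j$th unit vector.
Summing out $x_j$ gives a flat signature with sum~$1$, so $f(\alpha)+f(\alpha\oplus e_j)\ge0$ and $f(\alpha)$ is real.
Suppose that $f(\alpha)<0$.
Then every $f(\alpha\oplus e_j)$ is positive.
These values all equal one number $c$, since $\alpha\oplus e_j$ and $\alpha\oplus e_{j+1}$ lie on the hyperplane $x_j=x_{j+1}$.
Let $g$ be $f$ with $x_1$ summed out, and drop the first coordinate of each string.
Then $g(\alpha\oplus e_j)\ge c$ for $j\ne1$, while $g(\alpha)<c$.
As $g$ is flat, $g(\alpha)=0$.
But its support is affine and $n-1$ is odd, so the support contains $\bigoplus_{j\ne1}(\alpha\oplus e_j)=\bar\alpha$.
This contradicts the evenness of $g$.
Thus $f\ge0$ everywhere, and Lemma~\ref{lem:positive} applied to $h_0,h_1$ shows that $f$ is flat.

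\medskip\noindent\emph{Case 3: Case~1 fails and $-1\in T$.}
Then $T=\{0,1,-1\}$.
Attaching a pin to $[1,-1,1]$ would give $-1\in U$.
So we may assume that $U\subseteq\{1,-1\}$ or $U=\{0,1,-1\}$.
We show that $g=\hat f$ is flat for every $f\in\cX$.

Let $n=2$.
If $U=\{0,1,-1\}$, then both pins and $[1,1]$ are available in the Hadamard basis, and we use (a).
Otherwise $f$ has parity by Lemma~\ref{lem:parity}.
If $f=[a,b,a]$, then $g$ is a multiple of $\diag(a+b,a-b)$, which is flat.
If $f$ is odd, then $-1\in U$, and multiplying one variable by $[1,-1]$ makes $f$ even and translates $g$.

For $n\ge3$, put $k_b(y_1,\dots,y_{n-1})=g(y_1,\dots,y_{n-2},\,y_{n-1}\oplus b,\,b)$.
The transform of $ah_0+bh_1$ is a multiple of $(a+b)k_0+(a-b)k_1$.
Hence $k_0$, $k_1$, and $k_0+k_1$ are flat by induction.
Identifying $x_1,\dots,x_{n-1}$ gives a binary signature whose transform is flat and has column sums proportional to $(\sum k_0,\sum k_1)$.
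So this pair is a multiple of $(1,0)$, $(0,1)$, or $(1,1)$.
After scaling, $k_0,k_1\ge0$, and Lemma~\ref{lem:positive} shows that $g$ is flat.
\end{proof}

\subsection{The Product Case}

For $f$ of arity at least two and $j\ne l$, attach $[1,z_s]$ to each edge $s\notin\{j,l\}$.
This gives a matrix $M_{jl}(z)$ whose entries are multilinear polynomials in $z$.
The next lemma rests on a standard test for factoring multilinear polynomials (cf.~\cite{SV10}).

\begin{lemma}\label{lem:product}
If $f\notin\sP$, then some $M_{jl}(z)$ is not identically singular, not identically diagonal, and not identically antidiagonal.
If also $f\in\cX$ and $U$ has five finite elements, then $\cX$ contains a nonsingular binary signature that is not monomial.
\end{lemma}

\begin{proof}
Suppose there is no such pair.
Factor $P=\sum_xf(x)\prod_sz_s^{x_s}$ into irreducible polynomials; they involve disjoint sets of variables.
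Let $z_j$ and $z_l$ occur in the same factor $R$.
If $\det M_{jl}$ vanished identically, then over the field of rational functions in the other variables, $P$ would be a polynomial in $z_j$ times a polynomial in $z_l$.
This is impossible, since $R$ stays irreducible over that field by Gauss's lemma.
So $M_{jl}$ is identically diagonal or identically antidiagonal, and $x_j\oplus x_l$ is constant on the support of $f$.
Each factor is therefore supported on at most two complementary strings, so $f\in\sP$.

For the second claim, multiply $\det M_{jl}$ by a nonzero diagonal entry and a nonzero off-diagonal entry.
The product is a nonzero polynomial of degree at most four in each variable.
It is therefore nonzero at some point with coordinates in $U\setminus\{\infty\}$.
\end{proof}

\begin{theorem}\label{thm:product}
If $U$ is finite and $U\not\subseteq\Lambda$, then $\cX\subseteq\sP$.
\end{theorem}

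\begin{proof}
The set $U\setminus\{0,\infty\}$ is the group $\mu_r$ of $r$th roots of unity, where $r=3$ or $r\ge5$.
We first show that every nonsingular binary $M\in\cX$ is monomial.

The M\"obius map of $M$ permutes $U$.
If $r\ge5$ or $U=\mu_3$, it sends at least three points of $\mu_r$ into $\mu_r$.
It then preserves the unit circle, and so permutes $\mu_r$, preserving or reversing the cyclic order.
Hence it equals $z\mapsto\zeta z^{\pm1}$ for some $\zeta$, and $M$ is monomial.

Otherwise $r=3$ and we may assume $[1,0]\in\cX$.
Suppose $M=\mat abcd$ is not monomial.
If $a=0$, then its first row gives the other pin and $d\ne0$, so after complementing all inputs we may assume $a\ne0$.
Scale so that $a=1$.
The first row, first column, and diagonal lie in $\cX$, so $b,c,d\in\mu_3\cup\{0\}$.
After transposing and multiplying by a unary signature, we may assume $b=1$.
The row sums $[2,c+d]$ lie in $\cX$, and $c+d\ne0$ because $(c,d)\ne(0,0)$.
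Thus $|c+d|=2$, so $c=d$ and $M$ is singular, a contradiction.

If $r\ge5$, then Lemma~\ref{lem:product} finishes the proof, so let $r=3$.
We note the following property.
\begin{quote}
$(*)$\quad The nonzero entries of a binary signature in $\cX$ lie in one coset of $\mu_3$.
\end{quote}
For a monomial matrix, this follows from the row sums.
A nonzero singular matrix is a tensor product of two unary signatures, and each is obtained by attaching a suitable unary to the other edge.

Let $f\in\cX$, and suppose $M_{jl}(z)$ is not identically singular.
Its determinant has degree at most two in each variable, so $M_{jl}$ is nonsingular, hence monomial, at some point of $\mu_3^{n-2}$.
We claim that changing one coordinate of such a point within $\mu_3$ keeps the matrix nonsingular and of the same shape.
Then $M_{jl}$ has this shape on all of $\mu_3^{n-2}$, hence identically, and $f\in\sP$ by Lemma~\ref{lem:product}.

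To prove the claim, leave the edge of the changing coordinate dangling.
This gives a ternary $g\in\cX$, any two edges of which are consecutive.
Write $M_z=g(\cdot,\cdot,0)+z\,g(\cdot,\cdot,1)$.
After multiplying the third variable by a unary signature, we may assume that $M_1$ is the nonsingular matrix.
Apply $(*)$ to $g(x,x,y)$.
Since $-1\notin\mu_3$, each diagonal entry of $M_z$ is zero for all $z\in\mu_3$ or for none.
If $M_1$ is antidiagonal, then $g$ is supported on $x_1\ne x_2$.
Summing out $x_2$ and using $(*)$ again shows that both antidiagonal entries of $M_z$ are always nonzero.

Now let $M_1$ be diagonal, let $\omega$ generate $\mu_3$, and put $A=\omega M_\omega$ and $B=\omega^2M_{\omega^2}$.
Then $M_1=-(A+B)$, and the diagonal entries of $A$ and $B$ are nonzero.
Their off-diagonal entries are opposite, so we are done if these vanish.
Otherwise $A$ and $B$ are not monomial, so they are singular and have no zero entry.
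Then $A_{00}A_{11}=A_{01}A_{10}=B_{01}B_{10}=B_{00}B_{11}$, and therefore
\[\frac{A_{00}+B_{00}}{A_{11}+B_{11}}=\frac{A_{00}}{B_{11}}\in\frac{A_{01}}{B_{01}}\,\mu_3=-\mu_3 .\]
This contradicts $(*)$ for $M_1$.
\end{proof}

\subsection{An Action on a Plane of Signatures}

We attach to $\cF$ a two-dimensional space of signatures over $\overline{\mathbb Q}$:
\[W=\begin{cases}\{[a,b,a]\}&\text{if every signature in $\cF$ has parity,}\\ \{[a,b]\}&\text{otherwise.}\end{cases}\]
An \emph{operation} is a gate over $\cF\cup\EQ$ with one extra vertex, called the \emph{slot}, such that placing any member of $W$ in the slot yields a member of $W$.
It defines a linear map on $W$.

\begin{theorem}\label{thm:action}
Suppose $\cF\not\subseteq\sA$ and $\cF\not\subseteq\sP$.
In the coordinates $(a,b)$ or $(a+b,a-b)$ on $W$, the vector $(1,1)$ lies in $\cX$, and there are operations whose matrices are nonzero multiples of
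\[D=\diag(1,\lambda),\qquad M,\qquad M^{\mathsf T}.\]
Here $\lambda\ne0$ is not a root of unity, and $M$ is nonsingular and not monomial.
If $W$ consists of unary signatures, then $M\in\cX$.
\end{theorem}

\begin{proof}
Suppose first that $t\in T\setminus\Lambda$, and let $t'=(1-t)/(1+t)$.
Both $t$ and $t'$ are finite and nonzero.
They do not both have modulus one, since that forces $t=\pm i$.
Parallel and series composition with $[1,t,1]$ act on the coordinates $(a,b)$ of an Ising signature by $\diag(1,t)$ and $\mat1tt1$.
In the coordinates $(a+b,a-b)$, series and parallel composition act by multiples of $\diag(1,t')$ and $\mat1{t'}{t'}1$.
The vector $(1,1)$ is $[1,1,1]$ in the first system and $[1,0,1]$ in the second.
One of the two systems has the required properties, and in particular $T$ is infinite.

If every signature in $\cF$ has parity, then $U\subseteq\{1,-1\}$.
So $T\not\subseteq\Lambda$ by Theorem~\ref{thm:affine}, and we are done.

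Otherwise, Lemma~\ref{lem:parity} gives a unary $u\in\cX$ with ratio different from $\pm1$.
We claim that $U$ is infinite.
If $T\not\subseteq\Lambda$, attach the infinitely many Ising signatures to $u$; the results have distinct ratios.
If $T\subseteq\Lambda$, then $U\not\subseteq\Lambda$ by Theorem~\ref{thm:affine}, and $U$ is infinite by Theorem~\ref{thm:product}.
A number field has finitely many roots of unity, so $U$ contains a suitable $\lambda$.
Multiplication by $[1,\lambda]$ is the operation $D$.
Lemma~\ref{lem:product} gives $M$, which can be attached by either of its edges.
\end{proof}

\section{Realizing the Even Signatures}\label{sec:universal}

In this section, $\cF$ is hard and $\mathcal Y=\langle\cF\cup W\rangle$.
We show that $\mathcal Y$ contains all even signatures.
The first two lemmas are a planar form of the principle that matchgates become universal when any non-Gaussian state is added~\cite{HJKSY19}.
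Four-edge signatures that violate the matchgate identity play a similar part in~\cite{CF22}.

\begin{lemma}\label{lem:seed}
The set $\mathcal Y$ contains every Ising signature, and an even signature $f$ of arity four with $q(\hat f)\ne0$.
\end{lemma}

\begin{proof}
Suppose $W$ consists of the unary signatures, so that every diagonal matrix lies in $\mathcal Y$.
Take $M$ from Theorem~\ref{thm:action} and put $B=M\diag(1,s)M^{\mathsf T}$.
Then $\det B=s(\det M)^2$ and $B_{01}=\alpha+\beta s$, where $\alpha=M_{00}M_{10}$ and $\beta=M_{01}M_{11}$ are not both zero.
The equation $s(\det M)^2+2(\alpha+\beta s)^2=0$ has a root $s\ne0$.
For this root, $B_{00}B_{11}=-B_{01}^2\ne0$, so scaling the rows and columns of $B$ gives $H$.
Now $H\diag(a,b)H=[a+b,a-b,a+b]$ gives every Ising signature.
Attaching $H$ to each edge of $=_4$ gives an even $f$ whose transform is a multiple of $=_4$, and $q(=_4)=1$.

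Suppose instead that $W$ consists of the Ising signatures.
Choose a signature in $\cF\setminus\widehat{\sM}$ and let $g\notin\sM$ be its transform.
In the Hadamard basis, multiplication by $[1,-1,1]$ negates two consecutive inputs.
So we can translate $g$ by any string of even weight.
If $g$ is supported on odd weights, then $-1\in U$ by Lemma~\ref{lem:parity}, and we can also negate a single input.
Translations and scaling preserve $\sM$, so we may assume $g(0)=1$.

Let $\pi$ be the Pfaffian signature that agrees with $g$ on the strings of weight two.
Since $g\ne\pi$, there is a minimal set $S$ at whose indicator vector they differ, and $|S|\ge4$ is even.
Pinning the other inputs to $0$ gives a signature of the form
\[\pi'+c\,\delta_{1\dots1},\qquad\text{where }\pi'\in\sM,\quad\pi'(0)\ne0,\quad c\ne0,\]
and $\delta_{1\dots1}$ is the indicator function of the all-ones string.
If its arity exceeds four, join its first two edges through $\diag(1,t)$, which is the transform of an Ising signature.
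For all but at most one $t\ne0$, the result has the same form.
When the arity reaches four, $q(\pi'+c\,\delta_{1111})=c\,\pi'(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:orbit}
The set $\mathcal Y$ contains every even signature $f$ of arity four with $q(\hat f)\ne0$.
\end{lemma}

\begin{proof}
We work in the Hadamard basis.
The Ising signatures let us apply any diagonal matrix to one edge.
They also let us apply $c\,I+c'F$ to two consecutive edges, where $F$ negates both.

Write an operator on two consecutive edges as a pair $(A,B)$, where $A$ acts on the span of $00,11$ and $B$ on the span of $01,10$.
Diagonal matrices give $(A,I)$ and $(I,A)$ for every diagonal $A\in\mathrm{SL}_2$.
The operator $c\,I+c'F$ is $(R,R)$ with $R=\mat c{c'}{c'}c$.
If $R$ is invertible, its inverse has the same form.
If also $cc'\ne0$, the diagonal torus and its conjugate by $R$ have no common eigenvector.
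They generate a closed connected subgroup of $\mathrm{SL}_2(\overline{\mathbb Q})$~\cite[Proposition~2.2]{Bor91}.
This is the whole group, since proper closed connected subgroups are solvable and so have an eigenvector.
Hence every $(A,B)\in\mathrm{SL}_2\times\mathrm{SL}_2$ is available.

Divide the strings of even weight into the complementary pairs
\[P_0=\{0000,1111\},\quad P_1=\{0011,1100\},\quad P_2=\{0101,1010\},\quad P_3=\{0110,1001\}.\]
View a signature as a matrix with two consecutive edges indexing the rows.
For the cut $12|34$, it splits into $2\times2$ blocks on $P_0\cup P_1$ and $P_2\cup P_3$.
For the cut $23|41$, the blocks are on $P_0\cup P_3$ and $P_1\cup P_2$.
In each block, one pair is the diagonal and the other is the antidiagonal.
We can multiply any one block on both sides by elements of $\mathrm{SL}_2$ while fixing the other four entries.
This preserves $q$, and it can make the block diagonal or antidiagonal.

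Clear $P_2$ using $P_2\cup P_3$, then $P_3$ using $P_0\cup P_3$, and then $P_1$ using $P_0\cup P_1$.
The result is $[a,0,0,0,b]$ with $ab=q$.
If $q\ne0$, a diagonal matrix turns it into $=_4$.
The inverse of every step is available, so the signature of Lemma~\ref{lem:seed} yields all the others.
\end{proof}

\begin{theorem}\label{thm:universal}
If $\cF$ is hard, then $\langle\cF\cup W\rangle$ contains every even signature.
\end{theorem}

\begin{proof}
The crossover, which requires $x_1=x_3$ and $x_2=x_4$, is even, is a multiple of its own transform, and has $q=2$.
The constraint $x_1\oplus x_2\oplus x_3\oplus x_4=0$ is even, and its transform is a multiple of $=_4$.
Both lie in $\mathcal Y$ by Lemma~\ref{lem:orbit}.
The first lets us ignore planarity.

Let $f$ be even and nowhere zero, and choose an even function $\log f$.
Its Fourier expansion involves only sets $S$ of even size, so
\[f(x)=c\prod_{S\ne\emptyset,\ |S|\text{ even}}t_S^{\,\bigoplus_{j\in S}x_j}.\]
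The numbers $c$ and $t_S$ are products of rational powers of values of $f$, so they are algebraic.
For each $S$, a chain of four-variable parity constraints defines the variable $y=x_1\oplus\bigoplus_{j\in S}x_j$.
Applying $[1,t_S,1]$ to $(x_1,y)$ gives the factor for $S$.
Thus $f\in\mathcal Y$.

Write a general even $f$ as $f'+f''$ with both summands even and nowhere zero.
The function equal to $f'(x)$ when $y=x_1$ and to $f''(x)$ when $y\ne x_1$ is even and nowhere zero.
Summing out $y$ gives $f$.
\end{proof}

\section{Small Gates with Three Occurrences per Variable}\label{sec:small}

A \emph{3-gate} over $\cG$ is a bipartite gate with constraints from $\cG$ and variables of degree at most three, in which every dangling edge is attached to a constraint.
Replacing a constraint in an instance of $\PlCSP_3$ by a 3-gate keeps the degree bound.
Every gate over $\cG\cup\EQ$ can be turned into a 3-gate over $\cG\cup\{=_2\}$ with the same signature.
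To do so, split the large equalities into paths of $=_3$, and subdivide edges by $=_2$ where needed.
What we lack is $=_2$ as a \emph{constraint}.
As in~\cite{CLX14,MP25}, we replace it by a nonsingular binary signature, but we must obtain that signature without interpolation.

\subsection{A Nonsingular Binary Signature}

\begin{lemma}\label{lem:Q}
If $\cF$ contains a non-degenerate signature, then some 3-gate over $\cF$ has a nonsingular binary signature $Q$.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of multiples of signatures of 3-gates over $\cF$.
We may attach one, two, or three consecutive dangling edges to a new variable.
In particular, we may attach $[1,1]$ or any unary member of $\cL$ to an edge.

\medskip\noindent\emph{Step 1: The lemma holds if $\cL$ contains a unary signature $u$ without parity.}
Let $g\in\cL$ be non-degenerate of minimum arity $n$.
If $n=2$, we are done, so suppose $n\ge3$.
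Attaching $[1,1]$ and $u$ to the first edge gives degenerate signatures $A=\bigotimes_{j\ge2}A_j$ and $B=\bigotimes_{j\ge2}B_j$.
Then $g=a\otimes A+b\otimes B$, where $a,b$ is the basis dual to $[1,1],u$.
As $g$ is non-degenerate, $A$ and $B$ are independent, so $A_l$ and $B_l$ are independent for some $l$.
Choose $j\notin\{1,l\}$.

Attaching to edge $j$ a unary that annihilates neither $A_j$ nor $B_j$ gives a non-degenerate signature of smaller arity.
So no available unary has this property.
In particular, $A_j$ or $B_j$ is a multiple of $[1,-1]$.
Closing all other edges of $A$ or $B$ with $[1,1]$ or $u$ gives $[1,-1]\in\cL$.
But one of $[1,1]$, $u$, and $[1,-1]$ annihilates neither $A_j$ nor $B_j$, a contradiction.

\medskip
From now on we work in the Hadamard basis, where the variables are $[1,0]$, $[1,0,1]$, and $[1,0,1,0]$.

\medskip\noindent\emph{Step 2: Some member of $\cL$ has exactly two support points.}
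Start with a non-degenerate signature, which has at least two.
If $0$ is one of them, take a nonzero support point of minimum weight and pin its zero coordinates to $0$.

Otherwise, do the same with a support point of minimum weight to get a tensor power of $[0,1]$.
Taking two copies and joining edges in pairs gives $[0,1]^{\otimes2}$.
Attaching one edge of this signature restricts an input to $1$, and its other edge takes the place of that input.
Now choose two support points at minimum distance, and restrict each coordinate on which they agree to their common value.
No other support point remains.

\medskip\noindent\emph{Step 3: Reduction to a binary signature.}
Let $g$ have support $\{\alpha,\beta\}$ and minimum arity among such members of $\cL$.
Give position $j$ the letter $(\alpha_j,\beta_j)$, and call it \emph{live} if $\alpha_j\ne\beta_j$.
By minimality, the letter $(0,0)$ does not occur, and no two consecutive letters are $(1,1)$.

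If there is one live position, then $g$ is $u$ or $u\otimes[0,1]$, where $u$ has two nonzero entries.
In the second case, join the constant edges of two copies and pin one remaining edge to $0$.
In both cases we obtain $u$, and Step~1 applies.

If there are two live positions, then $g$ is a nonsingular matrix with at most one constant edge on each side.
Connect two copies in series, and join the constant edges in pairs on each side.
The result is a nonsingular binary signature.

Suppose there are at least three live positions.
Joining two consecutive equal letters by a variable keeps both support points and at least one live position.
So does joining three consecutive distinct letters.
By minimality neither configuration occurs, so the cyclic word alternates between two letters.
Deleting one live position leaves a palindrome that contains a live position.
Join two copies of $g$ along this palindrome by nested edges.
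Only $\alpha$ with $\alpha$ and $\beta$ with $\beta$ contribute, so the result is diagonal with entries $g(\alpha)^2$ and $g(\beta)^2$.
\end{proof}

\begin{lemma}\label{lem:eq2}
If $\cF$ is hard, then every nonzero even signature is a nonzero multiple of the signature of a 3-gate over $\cF\cup W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:universal}, it suffices to realize the constraint $=_2$.
If $W$ consists of the Ising signatures, then it contains $=_2$.
Otherwise, a variable of degree three carrying a unary signature inserts any diagonal matrix between two constraints.
Take $Q=\mat abcd$ from Lemma~\ref{lem:Q}, which applies because $\cF\not\subseteq\sP$.
We may assume $ad\ne0$: if not, replace $Q$ by $Q\diag(1,s)Q$ for a generic $s$.
Then $Q^{-1}$ is a multiple of $D_1QD_2$, where $D_1=\diag(1,-a/d)$ and $D_2=\diag(d/a,-1)$.
Hence $Q\,D_1\,Q\,(D_2D_1)\,Q\,D_2\,Q$ is a nonzero multiple of $=_2$.
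\end{proof}

\subsection{Many Gates in One Residue Class}

Let $\cF$ be hard.
Fix the coordinates, gates, and matrices of Theorem~\ref{thm:action}, and the 3-gate with signature $Q$.
An embedding $K\subseteq\mathbb Q_p$ is \emph{good} if $p\ge7$ and the following numbers lie in $K$ and are $p$-adic units:
\begin{itemize}
\item the nonzero entries of $M$, of $Q$, and of the signatures in $\cF$;
\item $\det M$, $\det Q$, $\lambda$, and $\lambda^j-1$ for $1\le j\le5$;
\item the scalars relating the fixed gates to $(1,1)$, $D$, $M$, and $M^{\mathsf T}$.
\end{itemize}

\begin{lemma}\label{lem:family}
Fix a good embedding, and let $w\in W$ have coordinates in $\cO$, not both in $p\cO$.
There exist $w'\in W$ with coordinates in $\cO$ and distinct $a_0,a_1,\ldots\in p\cO$ such that $w+a_dw'$ is a nonzero multiple of the signature of a 3-gate over $\cF$ of size $O(\log(d+2))$.
The gate, the multiplier, and $a_d$ can be computed in time polynomial in $d$.
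\end{lemma}

\begin{proof}
Modulo $p$, the matrices $D$, $M$, and $M^{\mathsf T}$ generate a subgroup of $\mathrm{PGL}_2(\mathbb F_p)$.
The element $D$ has order greater than five.
Its only fixed points are $0$ and $\infty$, and these form the only pair that it preserves.
Since $M$ is not monomial, it does not preserve this pair, and $M$ and $M^{\mathsf T}$ do not both fix $0$ or both fix $\infty$.
By Theorem~\ref{thm:dickson}, the subgroup is transitive on $\mathbb P^1(\mathbb F_p)$.
As it is finite, words without inverses suffice.

Next we pass to 3-gates.
For a large constant $j$, choose an even $e\ge2$ with $Q^e\equiv I\pmod{p^j}$.
Convert the gates for $(1,1)$, $D$, $M$, and $M^{\mathsf T}$ to 3-gates, treating the slot as a constraint.
Then replace every added constraint $=_2$ by the chain $Q^e$.
If all of $\cF$ has parity, then $Q^e$ is even, so the new gates still produce Ising signatures.
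Thus in both cases we obtain a vector $w_0\in W$ and three operations on $W$.
After the same scaling, they are congruent to the old ones modulo $p^j$.
In particular, the new operations lie in $\mathrm{GL}_2(\cO)$ and act transitively on $\mathbb P^1(\mathbb F_p)$.
A word of length $\ell$ in them, applied to $w_0$, gives a 3-gate of size $O(\ell+1)$.

We show that the orbit of $w_0$ grows exponentially, by the ping-pong argument of Tits~\cite{Tit72}.
Let $D'$ be the new version of $D$.
By Hensel's lemma, its eigenvalues lie in $\mathbb Z_p$ and are congruent to $1$ and $\lambda$ modulo $p^j$.
Its eigenlines reduce to the coordinate axes modulo $p$.
The field $\mathbb Q_p$ has finitely many roots of unity, so for large $j$ the ratio of the eigenvalues is not one of them.
By Kronecker's theorem, this ratio has modulus different from one for some absolute value on the number field generated over $K$ by the eigenvalues.
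On the projective line over the corresponding completion, one eigenline $P_+$ is attracting for $D'$ and the other, $P_-$, is repelling.

By transitivity, some word $B$ sends $P_+$ to a point congruent to $(1:1)$ modulo $p$.
Thus $BP_+$ and $w_0$ differ from both $P_+$ and $P_-$.
Let $C$ be the complement of a small open neighborhood of $P_-$, so that $P_+$, $BP_+$, and $w_0$ are interior to $C$.
For large $r$, the injective maps $D'^r$ and $BD'^r$ send $C$ into disjoint subsets of $C$.
Their $2^\ell$ compositions of length $\ell$ therefore send $w_0$ to distinct projective points.

At least $2^\ell/(p+1)$ of these points are congruent to one another modulo $p$.
A further word of bounded length moves them to the class of $w$.
So words of length $O(\log(d+2))$ reach at least $d+1$ distinct points in that class.
Let $v_d$ be given by a shortest word that reaches a point of the class different from $v_0,\dots,v_{d-1}$.
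Exhaustive search finds it in time polynomial in $d$.
Finally, complete $w$ to an $\cO$-basis $w,w'$.
Then $v_d$ is a multiple of $w+a_dw'$ for a unique $a_d\in p\cO$, and the $a_d$ are distinct.
\end{proof}

\section{Main Dichotomy}\label{sec:main}

Both reductions in Theorem~\ref{thm:main} follow from one trade-off between the number of queries and their size.

\begin{theorem}\label{thm:tradeoff}
Let $\cF$ be hard, and let $\cG$ be a finite set of integer-valued Boolean signatures.
There is an odd prime $p$ with the following property.
Given a planar grid $\Omega$ over $\cG$ of size $N$ and integers $k,m$ with $1\le m\le\min(k,N)$, one can compute $\Holant_\Omega$ modulo $p^k$ deterministically in time
\[2^{O(m\log(2k/m))}\poly(N,k),\]
using queries to $\PlCSP_3(\cF)$ of size $O(N\log(2k/m))$.
\end{theorem}

\begin{proof}
We may assume that $\cG$ contains no zero signature.
Replace each edge of $\Omega$ by two parallel edges, and each signature $g$ by
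\[g'(x_1,y_1,\dots,x_n,y_n)=g(x_1\oplus y_1,\dots,x_n\oplus y_n).\]
This multiplies the value by $2^{|E|}$, and every $g'$ is even.
By Lemma~\ref{lem:eq2}, each $g'$ is a nonzero multiple of a fixed 3-gate over $\cF\cup W$.
These gates use finitely many nonzero members $w_1,\dots,w_r$ of $W$, and we may take $r\ge1$.
By Theorem~\ref{thm:cassels}, there is a good embedding for which the multipliers and the nonzero coordinates of the $w_s$ are also units.

Substitute the gates, and put a variable of degree two on each edge between them.
This gives an instance $\Omega'$ of $\PlCSP_3(\cF\cup\{w_1,\dots,w_r\})$ of size $O(N)$.
Its value is $\Holant_\Omega$ times a known $p$-adic unit.

For each $s$, divide the occurrences of $w_s$ into $m$ blocks, possibly empty, of size $O(N/m)$.
There are $\ell=rm$ blocks in all.
Apply Lemma~\ref{lem:family} to each $w_s$ to get $w_s'$ and a sequence of nodes.
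If block $j$ belongs to $w_s$, give its vertices the signature $w_s+t_jw_s'$, and let $a_{j,0},a_{j,1},\dots$ be the nodes of $w_s$.
The value of the resulting grid is a polynomial $\Phi\in\cO[t_1,\dots,t_\ell]$.
It has degree $O(N)$ and coefficients of bit length $O(N)$, and $\Phi(0,\dots,0)=\Holant_{\Omega'}$.

Let $e_1+\dots+e_\ell<k$.
To evaluate $\Phi(a_{1,e_1},\dots,a_{\ell,e_\ell})$, replace each vertex in block $j$ by the 3-gate for $a_{j,e_j}$, make one query, and correct by the known multipliers.
By concavity of the logarithm, the query has size at most
\[O(N)+O(N/m)\sum_{j=1}^{\ell}\log(e_j+2)\ \le\ O(N)+O(N/m)\,\ell\log(2+k/\ell)\ =\ O(N\log(2k/m)).\]
Lemma~\ref{lem:interp} now gives $\Phi(0,\dots,0)$ modulo $p^k$, and hence $\Holant_\Omega$ modulo $p^k$.
The time bound follows from $\binom{k+rm}{rm}=2^{O(m\log(2k/m))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
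The polynomial-time cases were recalled in Section~\ref{sec:prelim}.
For the general upper bound, take a balanced separator of size $O(\sqrt N)$ in the incidence graph~\cite{LT79}.
Enumerate the values of its variables and of the variables in its constraints, and recurse on both sides.
Arities are bounded, so this takes time $2^{O(\sqrt N)}$.
Now let $\cF$ be hard.

For the first reduction, it suffices to treat connected grids.
After scaling, the values of $\cG$ lie in the ring of integers of a number field, with $\mathbb Z$-basis $\theta_1,\dots,\theta_d$.
Choose a rooted spanning tree of the grid, and let each tree edge carry an additional index in $\{1,\dots,d\}$.
At a vertex with signature $g$, let $j$ be the index toward the parent and $j_1,\dots,j_c$ the indices toward the children.
Give the vertex the coefficient of $\theta_j$ in $g(x)\theta_{j_1}\cdots\theta_{j_c}$ as its new value.
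At the root, fix $j$.
By induction up the tree, the new grid computes the $j$th coordinate of the original value.

Encode the value of each edge on a bundle of parallel Boolean edges, giving unused codes weight zero.
We obtain $d$ planar grids of size $O(N)$ over a fixed finite set of integer-valued Boolean signatures.
Their values have modulus $2^{O(N)}$, so they are determined by their residues modulo $p^k$ for some $k=O(N)$.
Apply Theorem~\ref{thm:tradeoff} with $m=1$.

For the second reduction, we may assume there are exactly $n$ variables.
Form a rectangular grid with a column for each variable and a row for each clause.
Each column carries the value of its variable and ends in $[1,1]$ on both sides.
Each row starts with the value $0$ and must end with the value $1$.
A cell passes on the column value, and replaces the row value by its disjunction with the literals of that variable in that clause.
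This planar grid has size $O(n^2)$, uses a fixed finite set of $0$--$1$ signatures, and counts the solutions.
The count is at most $2^n<p^n$.
Apply Theorem~\ref{thm:tradeoff} with $k=n$ and $m=\lceil\varepsilon n\rceil$.
The time is $2^{O(\varepsilon\log(2/\varepsilon)n)}\poly(n)$, which is $O(2^{\delta n})$ for small $\varepsilon$.
The queries have size $O(n^2\log(2/\varepsilon))$.
\end{proof}

The second reduction uses only that the grid has size $O(n^2)$ and a value of $O(n)$ bits.
It therefore applies equally to counting the satisfying inputs of a planar circuit with $n$ inputs and $O(n^2)$ gates.

\begin{corollary}\label{cor:lower}
Let $\cF$ be hard.
Then $\PlCSP_3(\cF)$ is \#P-hard, and the following hold.
\begin{enumerate}
\item Under \#ETH, there is $c>0$ such that $\PlCSP_3(\cF)$ cannot be solved in time $O(2^{c\sqrt N})$.
\item If $\PlCSP_3(\cF)$ can be solved in time $O(2^{N^{1/2-\varepsilon}})$ for some $\varepsilon\in(0,\frac12)$, then \#3SAT with $s$ clauses can be solved in time $O(2^{s^{1-\varepsilon}})$.
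\item If $\PlCSP_3(\cF)$ can be solved in time $\tau(N)$ with $\tau$ nondecreasing, then for every finite $\cF'$ the problem $\PlCSP(\cF')$ can be solved in time $\poly(N)\,\tau(O(N\log N))$.
\end{enumerate}
\end{corollary}

\begin{proof}
A 3-CNF formula with $s$ clauses has at most $3s$ relevant variables.
Apply the first reduction to its rectangular grid.
This takes polynomial time and makes queries of size $O(s^2\log s)$, which proves \#P-hardness and the second claim.

For the first claim, suppose that \#3SAT cannot be solved in time $O(2^{\gamma s})$.
The second reduction solves it in time $O(2^{\gamma s/2})$ with queries of size at most $Cs^2$, for a constant $C$.
So we may take $c=\gamma/(2\sqrt C)$.

For the third claim, split large equalities into paths of $=_3$ and apply the first reduction with $\cG=\cF'\cup\{=_1,=_2,=_3\}$.
\end{proof}

We do not know whether the factor $\log N$ in the first reduction can be removed.
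Theorem~\ref{thm:tradeoff} removes it for values of $O(\sqrt N)$ bits, at the price of $2^{\delta\sqrt N}$ queries for any fixed $\delta>0$, but a general planar instance has a value of $\Theta(N)$ bits.

\end{document}
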